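\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\HS}{\mathfrak{S}_2}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\adj}{\operatorname{adj}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Similarity and hypercontractivity]{Similarity to backward shifts and the sharp order of hypercontractivity}
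\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglas, Kwon and Treil showed that the eigenvector bundle of an $n$-hypercontraction decides whether it is similar to the backward shift of order $n$ and finite multiplicity $m$. We determine how far their hypothesis can be relaxed. For real $n>1$, hypercontractivity of order $s$ suffices if and only if $s>(mn+1)/(m+1)$, and in infinite multiplicity even order $n$ does not suffice. For $n=1$ polynomial boundedness suffices, which answers a question of Gamal'. We also give a similarity criterion for two hypercontractions, neither of which need be a shift, under a sharp bound on the curvature.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
\begin{itemize}
\item[$\D$, $\T$] the open unit disk and its boundary;
\item[$\rho$] the function $\rho(z):=1-|z|^2$;
\item[$dA$] normalized area measure on $\D$;
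\item[$\Delta$] $\p\db$, where $\p=\p/\p z$ and $\db=\p/\p\bar z$; thus $\Delta\log\rho=-\rho^{-2}$;
\item[$|\cdot|$] the norm of a vector, or the operator norm of an operator;
\item[$|\cdot|_{\HS}$] the Hilbert--Schmidt norm;
\item[$\|\cdot\|$] the norm in a space of functions;
\item[$M_\Phi$] multiplication by $\Phi$;
\item[$\asymp$] $X\asymp Y$ means that $c^{-1}Y\le X\le cY$ on $\D$ for a constant $c$; here $X$ and $Y$ may be positive operator functions.
\end{itemize}
Hilbert spaces are complex and separable, and $\C^\infty$ stands for $\ell^2$. Solutions of differential equations and inequalities are real $C^2$ functions.

\setcounter{section}{-1}
\section{Introduction}

We study the extent to which the similarity class of an operator is determined by the norms of its eigenvectors. The operators in question have eigenspaces that span the whole space and form a holomorphic vector bundle over $\D$. Cowen and Douglas \cite{CD} proved that this hermitian bundle determines the operator up to unitary equivalence. Similar operators have quasi-isometric bundles, and the difficulty lies in the converse.

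For contractions and the Hardy shift of finite multiplicity, criteria were found by M.~Uchiyama \cite{MU} in terms of eigenvectors and by Kwon and Treil \cite{KT} in terms of curvature. Douglas, Kwon and Treil \cite{DKT} then treated the weighted Bergman space with kernel $(1-\bar\la z)^{-n}$. They proved that an $n$-hypercontraction of multiplicity $m<\infty$ is similar to the backward shift on this space exactly when a Poisson equation involving the curvature has a bounded solution. The criterion was recast in terms of the trace of the curvature in \cite{HJK} and carried over to other kernels in \cite{JS}. In all of these results the operator is assumed to satisfy the full positivity condition attached to the model kernel.

Some hypothesis is necessary, as is shown in \cite{KT} for $n=1$ and by Ji, Kwon and Xu \cite{JKX} for every $n$. Gamal' \cite{G} showed that for $n=1$ power boundedness is not enough, and left open whether polynomial boundedness is. Her question does not reduce to the contractive case, because of Pisier's counterexample to the Halmos problem \cite{P}.

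In this paper we find the exact amount of hypercontractivity that is needed. For $n>1$ the critical order is $(mn+1)/(m+1)$. Above it the bundle determines similarity to the shift, and we give a criterion in terms of curvature. At the critical order and below there are counterexamples in the Cowen--Douglas class. So for $m=1$ about half of the hypothesis of \cite{DKT} can be discarded. For $n=1$ polynomial boundedness is enough. As this condition is also necessary, the resulting characterization assumes no operator inequality in advance.

The functional model and the tensor product calculation are taken from \cite{KT,DKT}, but the analytic projection theorem of Treil and Wick \cite{TW}, on which those papers rest, is not used. For $n>1$ we combine Skoda's method of $L^2$ division \cite{Sk} with a twisted identity of the type introduced by Ohsawa and Takegoshi \cite{OT}; compare \cite{BO} for such estimates in the disk. Bounded frames are obtained from a maximum principle, in the manner of Berndtsson and Rosay \cite{BR}. For $n=1$ we combine A.~Uchiyama's corona theorem for $\ell^\infty$ data with Bourgain's theorem on the disk algebra. The latter was applied to polynomially bounded operators earlier, for instance in \cite{BP}.

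\section{Preliminaries}

Let $s\ge1$ be real and let $E$ be a Hilbert space. As in \cite{A,DKT}, $\cM_{s,E}$ is the space of analytic $E$-valued functions with reproducing kernel $k^s_\la(z)I$, where $k^s_\la(z):=(1-\bar\la z)^{-s}$. We omit $E$ when $E=\C$. The monomials are orthogonal, and
\begin{equation}\label{mon}
\|z^j\|_s^2=\binom{s+j-1}{j}^{-1}\sim c_s\,j^{1-s}\qquad(j\to\infty).
\end{equation}
Thus $\cM_{1,E}$ is the Hardy space $H^2_E$, while for $s>1$
\[
\|f\|_s^2=(s-1)\int_\D|f|^2\rho^{s-2}\,dA .
\]
Multiplication by $z$ on $\cM_{s,E}$ is a contraction, denoted by $S_{s,E}$. For $\la\in\D$ the difference quotient
\[
L_\la f(z):=\frac{f(z)-f(\la)}{z-\la}
\]
is bounded on $\cM_{s,E}$. A space of analytic functions has the \emph{division property} if it contains $L_\la f$ whenever it contains $f$ and $f(\la)=0$.

We call a contraction $T$ an \emph{$s$-hypercontraction} if
\[
D_s(T):=\sum_{j\ge0}(-1)^j\binom sj T^{*j}T^j\ge0 .
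\]
The series converges in norm. For the operators considered below, this condition passes from $s$ to every $t\in[1,s]$ (Lemma \ref{model}), so for integer $s$ it agrees with Agler's definition \cite{A}.

An operator $T$ is \emph{polynomially bounded} if $|p(T)|\le C\sup_\D|p|$ for all polynomials $p$. Every operator similar to a contraction has this property.

\section{Main results}

We consider operators $T\in\cL(H)$ such that
\begin{enumerate}
\item[(A)] the spaces $\ker(T-\la)$, $\la\in\D$, span a dense subspace of $H$; and
\item[(B)] there are a Hilbert space $E_0\ne0$ and an analytic $\gamma:\D\to\cL(E_0,H)$ such that each $\gamma(\la)$ is bounded below and has range $\ker(T-\la)$.
\end{enumerate}
We call $\gamma$ a \emph{frame} and $m:=\dim E_0$ the \emph{multiplicity}. By the theorems of Grauert and Bungart \cite{Bu}, (B) is equivalent to its local version, which is the one stated in \cite{DKT}. If in addition every $T-\la$, $\la\in\D$, is onto, then $T$ belongs to the Cowen--Douglas class $B_m(\D)$.

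The eigenvector bundles of $T_1$ and $T_2$ are \emph{quasi-isometric} if they have frames with $\gamma_1^*\gamma_1\asymp\gamma_2^*\gamma_2$. Equivalently, there is a holomorphic bundle bijection between them that is uniformly bounded above and below.

Let $\Pi(\la)$ be the orthogonal projection onto $\ker(T-\la)$. A \emph{line subbundle} $\ell$ is the span of $\gamma a$, where $a:\D\to E_0$ is analytic and nowhere zero, and $\Pi_\ell(\la)$ is the orthogonal projection onto its fiber. Finally, put
\[
s_*(n,m):=\frac{mn+1}{m+1}=n-\frac{n-1}{m+1},\qquad s_*(n,\infty):=n .
\]

\begin{thm}\label{main}
Let $n\ge1$ be real, and let $T$ satisfy {\rm(A)} and {\rm(B)} with multiplicity $m<\infty$. If $n>1$, assume that $T$ is an $s$-hypercontraction for some $s>s_*(n,m)$. If $n=1$, assume that $T$ is polynomially bounded. Then the following are equivalent:
\begin{enumerate}
\item $T$ is similar to $S^*_{n,\C^m}$.
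\item The eigenvector bundles of $T$ and $S^*_{n,\C^m}$ are quasi-isometric.
\item Both of the following hold:
\begin{enumerate}
\item the equation $\Delta\vf=|\p\Pi|^2_{\HS}-mn\rho^{-2}$ has a bounded solution on $\D$;
\item there is a constant $C$ such that, for every line subbundle $\ell$, the inequality $\Delta\vf_\ell\le|\p\Pi_\ell|^2-n\rho^{-2}$ has a solution with $|\vf_\ell|\le C$.
\end{enumerate}
\end{enumerate}
Condition {\rm(3b)} can be omitted if $m=1$, if $n=1$, or if $s\ge n$.
\end{thm}

For $n>1$, none of these restrictions can be weakened.

\begin{thm}\label{sharp}
Let $n>1$.
\begin{enumerate}
\item[(i)] For every $1\le m\le\infty$ there is an $s_*(n,m)$-hypercontraction in $B_m(\D)$ that satisfies statement {\rm(2)} but not statement {\rm(1)}.
\item[(ii)] For $2\le m<\infty$ and $1\le s<n$ there is an $s$-hypercontraction in $B_m(\D)$ that satisfies {\rm(3a)} but not {\rm(1)}.
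\end{enumerate}
\end{thm}

The case $n>1$ of Theorem \ref{main} comes from a result in which shifts play no special role and the multiplicity may be infinite. Say that an operator satisfying (A) and (B) is \emph{subcritical} if, for some $s>1$, it is an $s$-hypercontraction and
\begin{equation}\label{sub}
|\p\Pi|^2\le c\,\rho^{-2}+\Delta u
\end{equation}
with a constant $c<2s-1$ and a bounded function $u$. The norm in \eqref{sub} is the operator norm.

\begin{thm}\label{two}
Two subcritical operators $T_1$ and $T_2$ are similar if and only if their eigenvector bundles are quasi-isometric. In multiplicity one, this happens if and only if the equation
\[
\Delta\vf=|\p\Pi_{T_1}|^2-|\p\Pi_{T_2}|^2
\]
has a bounded solution. For every $s>1$, both assertions fail if $c=2s-1$ is allowed.
\end{thm}

\begin{cor}\label{c1}
An operator satisfying {\rm(A)} and {\rm(B)} with $m<\infty$ is similar to the backward shift on $H^2_{\C^m}$ if and only if it is polynomially bounded and $\Delta\vf=|\p\Pi|_{\HS}^2-m\rho^{-2}$ has a bounded solution.
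\end{cor}

The next corollary answers the question in \cite{G}.

\begin{cor}\label{c2}
Let $R\in\cL(H)$ be polynomially bounded. Suppose that $X:H\to H^2$ is bounded and injective, $XR=S_1X$, and $|X^*k^1_\la|\asymp\|k^1_\la\|$. Then $R$ is similar to $S_1$.
\end{cor}

\begin{rem}
The main theorem of \cite{DKT} is the case of Theorem \ref{main} in which $n$ is an integer and $T$ is an $n$-hypercontraction. For $m=1$ and $n>1$, the least integer order that suffices is $\lfloor (n+1)/2\rfloor+1$.
\end{rem}

\begin{rem}
Condition (3b) is a form of semistability. It says that, up to a uniformly bounded potential, every line subbundle is at least as negatively curved as the eigenvector bundle of $S_n^*$.
\end{rem}

\begin{rem}
For $m=\infty$ we obtain only the sufficient condition contained in Theorem \ref{two}. By Theorem \ref{sharp}, no condition that depends only on the quasi-isometry class of the bundle characterizes similarity to $S^*_{n,\ell^2}$, even among $n$-hypercontractions.
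\end{rem}

Section 3 sets up the model and shows that (1) implies (2). The equivalence of (2) and (3) is proved in Section 4. Section 5 proves that (3) implies (1), together with the positive part of Theorem \ref{two}. The counterexamples are in Section 6 and the corollaries are proved in Section 7.

\section{Structure of the eigenvector bundle}

\subsection{The functional model}
Fix a frame $\gamma$ and assign to $x\in H$ the analytic function $z\mapsto\gamma(\bar z)^*x$. By (A), this identifies $H$ with a Hilbert space $\cH_\gamma$ of $E_0$-valued functions. Its reproducing kernel is
\[
K(z,w)=\gamma(\bar z)^*\gamma(\bar w),
\]
and $T^*$ becomes $M_z$.

Let $F:\D\to\cL(E,E_0)$ be analytic, with $F(z)F(z)^*$ invertible for every $z$. The space $F\cM_{s,E}$, with the quotient norm, has reproducing kernel
\begin{equation}\label{ker}
K(z,w)=\frac{F(z)F(w)^*}{(1-z\bar w)^s}.
\end{equation}

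\begin{lm}\label{model}
If $T$ is an $s$-hypercontraction satisfying {\rm(A)} and {\rm(B)}, then $\cH_\gamma=F\cM_{s,E}$ for some such $F$, and $T$ is a $t$-hypercontraction for $1\le t\le s$.

Conversely, if $\cH=F\cM_{s,E}$ has the division property, then $T:=M_z^*$ is an $s$-hypercontraction in $B_m(\D)$, where $m=\dim E_0$. It has the frame $\gamma(\la)=K(\cdot,\bar\la)$, and $\cH_\gamma=\cH$.
\end{lm}

\begin{proof}
For a contraction $T$ we have
\begin{equation}\label{Dt}
\gamma(\bar z)^*D_t(T)\gamma(\bar w)=(1-z\bar w)^tK(z,w).
\end{equation}
By (A), $D_t(T)\ge0$ if and only if the right side is a positive kernel. If $D_s(T)\ge0$, then \eqref{ker} holds with $E=H$ and $F(z)=\gamma(\bar z)^*D_s(T)^{1/2}$. Since $(1-z\bar w)^{t-s}$ is a positive kernel for $t\le s$, it follows that $D_t(T)\ge0$.

For the converse, $M_z$ is a quotient of $S_{s,E}$ and hence a contraction. The division property says that $\ran(M_z-w)=\{f\in\cH:f(w)=0\}$. So $M_z-w$ is injective with closed range, and $T-\bar w$ is onto with kernel $K(\cdot,w)E_0$. Now apply \eqref{Dt}.
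\end{proof}

\subsection{Calculation of the curvature}
Let $\Gamma$ be an analytic operator function whose values are bounded below. The projection onto its range is $\Pi_\Gamma=\Gamma(\Gamma^*\Gamma)^{-1}\Gamma^*$, and differentiation gives
\[
\p\Pi_\Gamma=(I-\Pi_\Gamma)\Gamma'(\Gamma^*\Gamma)^{-1}\Gamma^* .
\]
Hence $\Pi_\Gamma\,\p\Pi_\Gamma=0$ and $(\p\Pi_\Gamma)\Pi_\Gamma=\p\Pi_\Gamma$. If the rank is finite, then
\begin{equation}\label{logdet}
|\p\Pi_\Gamma|^2_{\HS}
=\operatorname{tr}\big[(\Gamma^*\Gamma)^{-1}\Gamma'^*(I-\Pi_\Gamma)\Gamma'\big]
=\Delta\log\det\Gamma^*\Gamma .
\end{equation}
The Hilbert--Schmidt part of the next lemma is from \cite{DKT}.

\begin{lm}\label{curv}
Suppose that \eqref{ker} holds, and let $P:=F^*(FF^*)^{-1}F$. Then
\[
|(\p\Pi)(\bar z)|^2=s\rho(z)^{-2}+|\p P(z)|^2 .
\]
If $m<\infty$, then also $|(\p\Pi)(\bar z)|_{\HS}^2=ms\rho(z)^{-2}+|\p P(z)|_{\HS}^2$.
\end{lm}

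\begin{proof}
By \eqref{ker}, the map $\gamma(\la)e\mapsto k^s_{\bar\la}\otimes F(\bar\la)^*e$ extends to an isometry of $H$ into $\cM_s\otimes E$. It carries $\Pi$ to $\Pi_1\otimes\Pi_2$, where $\Pi_1(\la)$ is the projection onto $\C k^s_{\bar\la}$ and $\Pi_2(\la)=P(\bar\la)$. So $\p\Pi$ is carried to $\p\Pi_1\otimes\Pi_2+\Pi_1\otimes\p\Pi_2$, and the two terms have orthogonal ranges. By \eqref{logdet}, $(\p\Pi_1)^*\p\Pi_1=s\rho^{-2}\Pi_1$. Therefore $(\p\Pi)^*\p\Pi$ is carried to
\[
\Pi_1\otimes\big(s\rho^{-2}\Pi_2+(\p\Pi_2)^*\p\Pi_2\big).
\]
The operator $(\p\Pi_2)^*\p\Pi_2$ is supported on $\ran\Pi_2$, and $(\p\Pi_2)(\bar z)=(\p P(z))^*$. It remains to take norms and traces.
\end{proof}

\subsection{The Bergman space of the bundle}
Let $\cA_\gamma$ be the set of analytic $f:\D\to E_0$ with
\[
\int_\D\La K(z,z)^{-1}f(z),f(z)\Ra\,\rho^{-2}\,dA<\infty .
\]
We say that $T$ is \emph{of Bergman type} if $\cH_\gamma=\cA_\gamma$ as sets. Any other frame has the form $\gamma G$ with $G$ analytic and invertible, and passing to it multiplies both spaces by $G(\bar z)^*$. So the definition does not depend on the frame. For $n>1$, the frame $k^n_{\bar\la}I$ shows that $S^*_{n,E}$ is of Bergman type.

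\begin{lm}\label{type}
Let $T_1$ and $T_2$ satisfy {\rm(A)} and {\rm(B)}. If they are similar, then their bundles are quasi-isometric, and one is of Bergman type if and only if the other is. If both are of Bergman type and their bundles are quasi-isometric, then they are similar.
\end{lm}

\begin{proof}
Let $YT_1=T_2Y$ with $Y$ invertible. Then $\gamma_2:=Y\gamma_1$ is a frame for $T_2$ with $\gamma_2^*\gamma_2\asymp\gamma_1^*\gamma_1$. Moreover $\cH_{\gamma_2}=\cH_{\gamma_1}$ and $\cA_{\gamma_2}=\cA_{\gamma_1}$ as sets.

For the last assertion, choose frames with $\gamma_1^*\gamma_1\asymp\gamma_2^*\gamma_2$. Then $\cH_{\gamma_1}=\cA_{\gamma_1}=\cA_{\gamma_2}=\cH_{\gamma_2}$. By the closed graph theorem the identity map $\cH_{\gamma_1}\to\cH_{\gamma_2}$ is an isomorphism, and it intertwines $T_1^*$ and $T_2^*$.
\end{proof}

In particular, (1) implies (2).

\section{Proof of ``(2) is equivalent to (3)''}

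In this section we assume only (A), (B) and $m<\infty$. For a frame $\gamma$ put $h:=\rho^n\gamma^*\gamma$. Statement (2) says that $h\asymp I$ for some frame. If $\ell$ is spanned by $\gamma a$, then \eqref{logdet} gives
\begin{equation}\label{h}
\begin{split}
|\p\Pi|^2_{\HS}-mn\rho^{-2}&=\Delta\log\det h,\\
|\p\Pi_\ell|^2-n\rho^{-2}&=\Delta\log\La ha,a\Ra .
\end{split}
\end{equation}

Suppose that $h\asymp I$. Then $\vf=\log\det h$ satisfies (3a). Since $\log|a|^2$ is subharmonic, the functions $\vf_\ell=\log(\La ha,a\Ra/|a|^2)$ satisfy (3b).

Now suppose that (3a) holds. Then $\log\det h-\vf$ is harmonic, so it equals $2m\re b$ with $b$ analytic. Replacing $\gamma$ by $e^{-b}\gamma$, we obtain a frame with
\begin{equation}\label{det}
\det h\asymp1 .
\end{equation}

Assume (3b) as well. A nonzero $\C^m$-valued polynomial $a$ is a scalar polynomial times a nowhere vanishing one, and the latter defines a line subbundle $\ell$. By \eqref{h}, the function $\log\La ha,a\Ra-\vf_\ell$ is subharmonic. Hence
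\begin{equation}\label{max}
\La h(z)a(z),a(z)\Ra\le e^{2C}\max_{|\zeta|=r}\La h(\zeta)a(\zeta),a(\zeta)\Ra,\qquad |z|\le r<1 .
\end{equation}
By approximation, this holds for every $a$ that is continuous on $|z|\le r$ and analytic inside.

We use the classical factorization of a smooth positive definite matrix function on a circle (see \cite{CG}). It gives an invertible matrix function $G_r$, continuous on $|z|\le r$ and analytic inside, such that $h=G_r^*G_r$ on $|z|=r$. Taking $a=G_r^{-1}e$ with $e\in\C^m$ in \eqref{max}, we get
\[
h_r:=(G_r^*)^{-1}hG_r^{-1}\le e^{2C}I\qquad\text{on }|z|\le r .
\]
By \eqref{det} and the maximum principle for $(\det G_r)^{\pm1}$, the determinant of $h_r$ is bounded below, uniformly in $r$. Therefore so is every eigenvalue of $h_r$. Thus $G_r^*G_r\asymp h$ on $|z|\le r$, with constants independent of $r$. By Montel's theorem, some sequence $G_{r_j}$ with $r_j\to1$ converges to an analytic $G$ with $G^*G\asymp h$ on $\D$. The frame $\gamma G^{-1}$ gives (2). \qed

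\medskip
If $m=1$, then (3b) follows from (3a) with $\vf_\ell=\vf$. If $T$ is an $n$-hypercontraction, then $\La ha,a\Ra=|D_n(T)^{1/2}\gamma a|^2$ by \eqref{Dt}. This function has a subharmonic logarithm, so (3b) holds with $\vf_\ell=0$. The case $n=1$ is treated in Section \ref{hardy}.

\section{Proof of ``(3) implies (1)''}

\subsection{A division theorem}

\begin{prop}\label{div}
Let $s>1$, and let $F$ and $P$ be as in Section 3. Suppose that $|\p P|^2\le b\rho^{-2}+\Delta u$ with a constant $b<s-1$ and a bounded function $u$. Then $F\cM_{s,E}$ consists exactly of the analytic functions $f$ with
\begin{equation}\label{int}
\int_\D\La(FF^*)^{-1}f,f\Ra\,\rho^{s-2}\,dA<\infty .
\end{equation}
\end{prop}

\begin{proof}
If $f=Fg$, then $\La(FF^*)^{-1}f,f\Ra=|Pg|^2\le|g|^2$, which gives one inclusion.

For the other, choose $t>0$ so that $\e:=s-1-(1+t)b>0$, and put
\[
\psi:=(1-s)\log\rho+(1+t)u,\qquad W:=\rho e^\psi\asymp\rho^{2-s},\qquad Q:=I-P .
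\]
Then
\begin{equation}\label{psi}
\Delta\psi\ge(1+t)|\p P|^2+\e\rho^{-2}.
\end{equation}

We first prove an a priori estimate. Write $(\xi,\eta):=\int\La\xi,\eta\Ra e^\psi dA$ and $\db_\psi:=\db+\db\psi$. The formal adjoint of $\p$ is $-\db_\psi$, and $\p\db_\psi-\db_\psi\p=\Delta\psi$. For $\xi\in C_c^\infty(\D,E)$, integration by parts gives
\begin{align*}
(\rho\,\p\xi,\p\xi)&=-(\rho\,\db_\psi\p\xi,\xi)+(z\p\xi,\xi),\\
(\rho\,\db_\psi\xi,\db_\psi\xi)&=-(\rho\,\p\db_\psi\xi,\xi)+(\db_\psi\xi,z\xi)\\
&=-(\rho\,\p\db_\psi\xi,\xi)-(\xi,\xi)-(\xi,z\p\xi).
\end{align*}
Subtracting, and dropping two nonnegative terms, we obtain
\begin{equation}\label{twist}
\int|\p\xi|^2W\,dA\ge\int\Delta\psi\,|\xi|^2W\,dA+2\re(z\p\xi,\xi).
\end{equation}
Suppose that $P\xi=0$. Then $P\p\xi=-(\p P)\xi$, and
\[
2|\La\p\xi,\xi\Ra|=2|\La Q\p\xi,\xi\Ra|\le\e\rho^{-1}|\xi|^2+\e^{-1}\rho\,|Q\p\xi|^2 .
\]
By \eqref{psi}, the right side of \eqref{twist} is therefore at least
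\[
(1+t)\int|P\p\xi|^2W\,dA-\e^{-1}\int|Q\p\xi|^2W\,dA .
\]
Since $|\p\xi|^2=|P\p\xi|^2+|Q\p\xi|^2$, we conclude that
\begin{equation}\label{apriori}
\int|P\p\xi|^2W\,dA\le\frac{1+\e^{-1}}{t}\int|Q\p\xi|^2W\,dA\qquad\text{if }P\xi=0 .
\end{equation}

Now let $f$ satisfy \eqref{int}, and put $g_0:=F^*(FF^*)^{-1}f$. Then $Fg_0=f$, $Pg_0=g_0$, and $g_0\in L^2(W^{-1}dA,E)$. For test functions $\xi$ with $P\xi=0$, consider
\[
Q\p\xi\longmapsto-\int\La P\p\xi,g_0\Ra\,dA .
\]
By \eqref{apriori}, this is a well-defined bounded functional on a linear subspace of $QL^2(W dA,E)$. So it is given by integration against some $v=Qv\in L^2(W^{-1}dA,E)$. The function $g:=g_0+v$ satisfies $Fg=f$ and
\begin{equation}\label{weak}
\int\La\p\xi,g\Ra\,dA=0
\end{equation}
whenever $P\xi=0$.

Equation \eqref{weak} also holds for $\xi=F^*\zeta$ with $\zeta\in C_c^\infty(\D,E_0)$. Indeed, $\p\xi=F^*\p\zeta$ in this case, and the integral equals $\int\La\p\zeta,f\Ra\,dA=0$. Every test function is a sum of two functions of these kinds, so $\db g=0$ in the sense of distributions. Hence $g$ is analytic, and $g\in\cM_{s,E}$ because $W^{-1}\asymp\rho^{s-2}$.
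\end{proof}

\begin{proof}[Proof of the positive part of Theorem \ref{two}]
Let $T$ be subcritical. By Lemma \ref{model}, $\cH_\gamma=F\cM_{s,E}$. By Lemma \ref{curv}, Proposition \ref{div} applies with $b=c-s$ and the function $u(\bar z)$. Since $K(z,z)^{-1}=\rho^s(FF^*)^{-1}$, condition \eqref{int} defines $\cA_\gamma$. So $T$ is of Bergman type, and Lemma \ref{type} gives the first assertion.

In multiplicity one, the right side of the equation equals $\Delta\log(|\gamma_1|^2/|\gamma_2|^2)$. As in the proof of \eqref{det}, there is a bounded solution if and only if the frames can be chosen with $|\gamma_1|\asymp|\gamma_2|$.
\end{proof}

\subsection{The case $n>1$}
Since $n>s_*(n,m)>1$, Lemma \ref{model} allows us to assume that $1<s\le n$. By Lemma \ref{curv} and (3a),
\[
|\p\Pi|^2\le|\p\Pi|^2_{\HS}-(m-1)s\rho^{-2}=\big(s+m(n-s)\big)\rho^{-2}+\Delta\vf .
\]
The inequality $s+m(n-s)<2s-1$ is equivalent to $s>s_*(n,m)$. Thus $T$ is subcritical, and hence of Bergman type. By Section 4 it satisfies (2), and Lemma \ref{type} gives (1). \qed

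\subsection{The case $n=1$}\label{hardy}
We need two known results. The first is Bourgain's theorem \cite{B} that bounded operators from the disk algebra $A(\D)$ to a Hilbert space are $2$-summing. We state it in the form given by Pietsch's domination theorem.

\begin{thm}\label{bourgain}
For every bounded linear map $\Lambda$ from $A(\D)$ to a Hilbert space there is a positive measure $\mu$ on $\T$ such that $\mu(\T)\le C|\Lambda|^2$ and
\[
|\Lambda\phi|^2\le\int_\T|\phi|^2\,d\mu,\qquad\phi\in A(\D).
\]
Here $C$ is an absolute constant.
\end{thm}

The second is due to A.~Uchiyama \cite{AU}. In the terminology of \cite[Definition 1]{R}, it says that $\ell^\infty$ has the corona property; see \cite{R} for a published statement and for extensions.

\begin{thm}\label{corona}
Let $d_1,d_2,\dots\in H^\infty$ satisfy $\sup_j|d_j|\asymp1$ on $\D$. Then there are $g_j\in H^\infty$ with $\sum_jg_jd_j=1$ and $\sup_\D\sum_j|g_j|<\infty$.
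\end{thm}

By \eqref{det}, condition (3a) with $n=1$ provides a frame for which $\det K(z,z)\asymp\rho^{-m}$. The next proposition therefore shows that (3a) alone implies (1), and so completes the proof of Theorem \ref{main}.

\begin{prop}\label{pb}
Let $\cH$ be a Hilbert space of analytic $\C^m$-valued functions on $\D$, $m<\infty$, with reproducing kernel $K$. If $\det K(z,z)\asymp\rho^{-m}$ and $M_z$ is polynomially bounded on $\cH$, then $M_z$ is similar to $S_{1,\C^m}$.
\end{prop}

\begin{proof}
A bounded sequence in $\cH$ that converges pointwise converges weakly. Hence every $\phi\in H^\infty$ is a multiplier of $\cH$, of norm at most $C\|\phi\|_\infty$.

\emph{Step 1: a row estimate.} The operator $M_z^*$ is polynomially bounded as well. Theorem \ref{bourgain}, applied to $\phi\mapsto\phi(M_z^*)f$, gives
\[
\sum_j\|M_{\phi_j}^*f\|^2\le C\|f\|^2\sup_\D\sum_j|\phi_j|^2
\]
for $\phi_j\in A(\D)$. Using the dilations $\phi_j(rz)$ and weak limits, we get the same estimate for $\phi_j\in H^\infty$. By duality,
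\begin{equation}\label{row}
\Big\|\sum_j\phi_jf_j\Big\|^2\le C\Big(\sup_\D\sum_j|\phi_j|^2\Big)\sum_j\|f_j\|^2 .
\end{equation}

\emph{Step 2: factorization.} Let $\cU$ be the set of analytic $u:\D\to\C^m$ such that $ug\in\cH$ and $\|ug\|\le\|g\|_{H^2}$ for all $g\in H^2$. We claim that every $f\in\cH$ can be written as
\begin{equation}\label{fact}
f=\omega u,\qquad u\in\cU,\quad \omega\in H^2,\quad\|\omega\|_{H^2}\le C\|f\| .
\end{equation}
We may assume that $f\ne0$. Let $\mu$ be the measure given by Theorem \ref{bourgain} for $\phi\mapsto\phi f$, and let $w$ be the density of its absolutely continuous part.

For a compact set $N\subset\T$ of Lebesgue measure zero, Fatou's theorem gives $p\in A(\D)$ with $p=1$ on $N$ and $|p|<1$ on $\overline\D\setminus N$. Then $(1-p^k)\phi f\to\phi f$ weakly, and so $\|\phi f\|^2\le\int_{\T\setminus N}|\phi|^2d\mu$. Letting $N$ exhaust the singular part of $\mu$, we get $\|\phi f\|^2\le\int_\T|\phi|^2w$.

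Let $\omega$ be the outer function with $|\omega|^2=w+\|f\|^2$ on $\T$, and put $u:=f/\omega$. Then $\|ug\|\le\|g\|_{H^2}$ for $g\in\omega A(\D)$. These functions are dense in $H^2$, so $u\in\cU$.

\emph{Step 3: determinants.} Every $f\in\cH$ satisfies $|K(z,z)^{-1/2}f(z)|\le\|f\|$. Taking $f=uk^1_z$ with $u\in\cU$, we get $|K(z,z)^{-1/2}u(z)|\le\rho(z)^{1/2}$. By Hadamard's inequality, every $m\times m$ matrix function $U$ with columns in $\cU$ satisfies
\begin{equation}\label{upper}
|\det U(z)|^2\le\rho(z)^m\det K(z,z)\le C .
\end{equation}

Given $\la\in\D$, the columns $f_1,\dots,f_m$ of $K(\cdot,\la)K(\la,\la)^{-1/2}$ are unit vectors of $\cH$. Write $f_i=\omega_iu_i$ as in \eqref{fact}, and let $U_\la$ have columns $u_i$. Since $|\omega_i(\la)|^2\le C\rho(\la)^{-1}$, we have
\[
|\det U_\la(\la)|^2=\frac{\det K(\la,\la)}{\prod_i|\omega_i(\la)|^2}>\delta ,
\]
with $\delta>0$ independent of $\la$. Countably many of the open sets $\{|\det U_\la|^2>\delta\}$ cover $\D$. Call the corresponding matrices $U_j$. By \eqref{upper} and Theorem \ref{corona}, there are $g_j\in H^\infty$ with
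\[
\sum_jg_j\det U_j=1,\qquad\sum_j|g_j|\le C .
\]
Use the inner-outer factorization to write $g_j=\phi_j\psi_j$ with $|\phi_j|=|\psi_j|=|g_j|^{1/2}$ almost everywhere on $\T$. Then $\sum|\phi_j|^2$ and $\sum|\psi_j|^2$ are bounded on $\D$.

\emph{Step 4: the similarity.} Let $E=\ell^2(\C^m)$, and let $\adj U$ denote the adjugate matrix. For $f\in\cH$ and $x=(x_j)\in H^2_E$, put
\[
Jf:=\big(\psi_j(\adj U_j)f\big)_j,\qquad Yx:=\sum_j\phi_jU_jx_j .
\]
Write $f=\omega u$ as in \eqref{fact}. By Cramer's rule, each entry of $(\adj U_j)u$ is the determinant of a matrix with columns in $\cU$. So \eqref{upper} gives $|Jf(z)|\le C|\omega(z)|$, and $J:\cH\to H^2_E$ is bounded. Since $\|U_jx_j\|\le\sqrt m\,\|x_j\|$, estimate \eqref{row} shows that $Y:H^2_E\to\cH$ is bounded. Both maps commute with multiplication by $z$, and
\[
YJf=\sum_jg_j(\det U_j)f=f .
\]
Thus $J$ is an isomorphism of $\cH$ onto a closed invariant subspace of $S_{1,E}$. The restriction of $S_{1,E}$ to this subspace is a unilateral shift, whose multiplicity is the codimension of $z\cH$ in $\cH$.

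If $f\in\cH$ and $f(0)=0$, then $Jf=zx$ for some $x\in H_E^2$, and so $f=zYx$. Hence $z\cH=\{f\in\cH:f(0)=0\}$. This subspace has codimension $m$, because $K(0,0)$ is invertible.
\end{proof}

\section{Proof of sharpness}

Let $n>1$. To prove Theorem \ref{sharp}(i), we put $s=s_*(n,m)$ and construct an analytic $F:\D\to\cL(E,\C^m)$ such that
\begin{enumerate}
\item[($\alpha$)] $FF^*\asymp\rho^{s-n}I$;
\item[($\beta$)] $\cH:=F\cM_{s,E}$ has the division property; and
\item[($\gamma$)] $\cH\ne\cM_{n,\C^m}$.
\end{enumerate}
By Lemma \ref{model}, $T=M_z^*$ is then an $s$-hypercontraction in $B_m(\D)$. By ($\alpha$) we have $K(z,z)\asymp\rho^{-n}I$, so (2) holds and $\cA_\gamma=\cM_{n,\C^m}$. By ($\gamma$), $T$ is not of Bergman type, and Lemma \ref{type} shows that (1) fails.

\subsection{Finite multiplicity}\label{finite}
Put $a:=(n-s)/2>0$, so that $s-1=2ma$.

We begin with analytic functions $f_1,f_2$ such that $|f_1|+|f_2|\asymp\rho^{-a}$. Their construction goes back to Ramey and Ullrich \cite{RU}. Split the series $\sum_{j\ge0}q^{ja}z^{q^j}$, where $q$ is a large integer, into two according to the parity of $j$. Let $|z|=e^{-\tau}$ with $q^{-j-1}\le\tau\le q^{-j}$. The $j$th term has modulus at least $q^{ja}/e$, while the other terms of the same parity add up to at most
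\[
q^{ja}\sum_{l\ge1}\big(q^{-2la}+q^{2la}e^{-q^{2l-1}}\big)\le q^{ja}/(2e).
\]
Also $\sum_jq^{ja}e^{-\tau q^j}\le C\tau^{-a}$. So the two sums have the required size for $|z|\ge1/e$, and it remains to divide out their finitely many common zeros.

Define $F_0(z):\C^{m+1}\to\C^m$ by
\[
(F_0x)_k:=f_1x_{k-1}-f_2x_k,\qquad 1\le k\le m .
\]
This matrix has rank $m$ whenever $(f_1,f_2)\ne0$. By homogeneity and the compactness of the unit sphere of $\C^2$, we have $F_0F_0^*\asymp\rho^{-2a}I$. So multiplication by $F_0$ is a bounded operator $X_0:\cM_{s,\C^{m+1}}\to\cM_{n,\C^m}$.

\begin{lm}\label{index}
The range of $X_0$ has infinite codimension.
\end{lm}

\begin{proof}
The kernel of $F_0(z)$ is spanned by $v:=(f_1^kf_2^{m-k})_{k=0}^m$, and $|v|^2\asymp\rho^{-2ma}=\rho^{1-s}$. If $X_0g=0$, then $g=bv$ with $b$ analytic and $\int|b|^2\rho^{-1}dA<\infty$, which forces $b=0$. So $X_0$ is injective, and it would be Fredholm if its range had finite codimension. This is impossible, because $X_0S_{s,\C^{m+1}}=S_{n,\C^m}X_0$ and the two shifts have indices $-(m+1)$ and $-m$.
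\end{proof}

We now add columns to $F_0$ in order to obtain the division property. Write $L:=L_0$. Then $z^kL^kF_0=F_0-p_k$, where $p_k$ is the sum of the first $k$ terms of the Taylor series of $F_0$. Cauchy's estimates give $|p_k|\le C(k+1)^{a+1}$ on $\D$. For $|z|\ge k/(k+1)$ we have $|z|^{-k}\le e$. Using the maximum principle for the remaining $z$, we get
\begin{equation}\label{Lk}
|L^kF_0|\le C(k+1)^{a+1}\rho^{-a}\qquad\text{on }\D .
\end{equation}
Put $\e_k:=(k+1)^{-a-2}$ and $E:=\ell^2(\C^{m+1})$, and define
\[
Fx:=\sum_{k\ge0}\e_k(L^kF_0)x_k .
\]
Property ($\alpha$) follows from \eqref{Lk} and the lower bound for $F_0F_0^*$.

To prove ($\beta$), we use the identities
\[
L_\la(Fg)=F\,L_\la g+(L_\la F)g(\la),\qquad L_\la=\sum_{j\ge0}\la^jL^{j+1}.
\]
By the second one, for $x\in E$ we have $(L_\la F)x=Fy$, where
\[
y_l=\sum_{k<l}\frac{\e_k}{\e_l}\la^{l-k-1}x_k .
\]
Since $\e_k/\e_l\le(1+l-k)^{a+2}$, Young's inequality shows that $y\in E$ and justifies the rearrangement. Hence $L_\la\cH\subset\cH$.

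Suppose that ($\gamma$) fails, so that $M_F:\cM_{s,E}\to\cM_{n,\C^m}$ is onto. Let $X^{(N)}$ be the operator obtained by keeping only the terms with $k\le N$. By \eqref{Lk}, $X^{(N)}\to M_F$ in norm, so $X^{(N)}$ is onto for some $N$. We have
\[
z^NX^{(N)}g=X_0\sum_{k\le N}\e_kz^{N-k}g_k-\sum_{k\le N}\e_kz^{N-k}p_kg_k .
\]
The operator on the left has closed range of finite codimension. The last sum defines a compact operator, because the inclusion $\cM_s\subset\cM_n$ is compact by \eqref{mon}. So the range of $X_0$ has finite codimension, contrary to Lemma \ref{index}. \qed

\subsection{Infinite multiplicity}
Here $s=n$. The example is in the spirit of Treil's counterexamples to the operator corona problem in the Hardy space \cite{T1,T2}. Choose an integer $p>1/(n-1)$, and put
\[
\delta:=2^{-(n-1)/2},\qquad\nu_k:=k^p2^k,\qquad\sigma_k:=\nu_1+\dots+\nu_k,\qquad\sigma_0:=0 .
\]
Then $\nu_{k+1}\ge2\nu_k$ and $\sigma_{k+1}/\sigma_k\to2$. Let $E=\ell^2(\{0,1,\dots\})$, and define $F(z):E\to\ell^2(\{1,2,\dots\})$ by
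\[
(F(z)x)_k:=z^{\nu_k}x_{k-1}-\delta x_k,\qquad k\ge1 .
\]

The function $F$ is bounded. For the lower bound in ($\alpha$), let $x=F(z)^*y$, so that $x_k=\bar z^{\nu_{k+1}}y_{k+1}-\delta y_k$ with $y_0:=0$. Let $j\ge0$ be the number of indices $k\ge1$ with $|z|^{\nu_k}\ge\delta$. Then $|z|^{\nu_k}\ge\delta^{1/2}$ for $k<j$, and $|z|^{\nu_{k+1}}<\delta^2$ for $k>j$. Therefore
\begin{align*}
|y_k|&\le\delta^{1/2}|y_{k-1}|+\delta^{-1}|x_{k-1}|&&(1\le k<j),\\
|y_j|&\le|y_{j-1}|+\delta^{-1}|x_{j-1}|&&(\text{if }j\ge1),\\
|y_k|&\le\delta|y_{k+1}|+\delta^{-1}|x_k|&&(k>j).
\end{align*}
Taking $\ell^2$ norms over the first and third ranges, we get $|y|\le C|x|$ with $C$ depending only on $\delta$.

The kernel of $F(z)$ is spanned by $v(z):=(\delta^{-k}z^{\sigma_k})_{k\ge0}$. By \eqref{mon},
\[
\|v\|_n^2\le1+C\sum_{k\ge1}(2^k/\nu_k)^{n-1}<\infty .
\]
If $f=Fg$ vanishes at $\la$, then $g(\la)=cv(\la)$ for some $c\in\C$. Hence $f=(z-\la)F\,L_\la(g-cv)$, which proves ($\beta$).

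Finally, let $e_k$ be the standard basis vectors and put $u_k:=z^{\sigma_k}e_k/\|z^{\sigma_k}\|_n$. Since the monomials are orthogonal,
\[
M_F^*u_k=w_ku_{k-1}-\delta u_k,\qquad w_k:=\frac{\|z^{\sigma_k}\|_n}{\|z^{\sigma_{k-1}}\|_n},
\]
and $w_k\to\delta$ by \eqref{mon}. The vector $u_{j+1}+\dots+u_{2j}$ has norm $\sqrt j$, while its image under $M_F^*$ has norm $o(\sqrt j)$. So $M_F^*$ is not bounded below, and $M_F$ is not onto. This is ($\gamma$). \qed

\subsection{The remaining assertions}
For Theorem \ref{sharp}(ii), take
\[
T=S_s^*\oplus S_{2n-s}^*\oplus S^*_{n,\C^{m-2}} .
\]
This is an $s$-hypercontraction that satisfies (3a) with $\vf=0$. Let $\ell$ be the eigenvector bundle of the first summand. If $\vf_\ell$ were as in (3b), then $\vf_\ell-(n-s)\log\rho$ would be superharmonic and tend to $+\infty$ at $\T$, contrary to the minimum principle. So (3) fails. By Lemma \ref{type} and Section 4, (1) fails as well.

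For the last assertion of Theorem \ref{two}, take $m=1$ and $n=2s-1$, so that $s_*(n,1)=s$. The operator of Section \ref{finite} and $S_n^*$ are both $s$-hypercontractions, and their bundles are quasi-isometric. By Section 4, both satisfy (3a), and hence \eqref{sub} with $c=2s-1$. They are not similar. \qed

\section{Proof of corollaries}

\begin{proof}[Proof of Corollary \ref{c1}]
An operator similar to the backward shift is polynomially bounded. Both directions now follow from Theorem \ref{main} with $n=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Give $\cH:=XH$ the norm that makes $X$ unitary. Then $R$ is unitarily equivalent to $M_z$ on $\cH$, and the reproducing kernel of $\cH$ satisfies $K(\la,\la)=|X^*k^1_\la|^2\asymp\rho(\la)^{-1}$. Apply Proposition \ref{pb} with $m=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. Agler, \emph{Hypercontractions and subnormality}, J. Operator Theory \textbf{13} (1985), 203--217.

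\bibitem{BP} H. Bercovici and B. Prunaru, \emph{Quasiaffine transforms of polynomially bounded operators}, Arch. Math. (Basel) \textbf{71} (1998), 384--387.

\bibitem{BO} B. Berndtsson and J. Ortega-Cerd\`a, \emph{On interpolation and sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math. \textbf{464} (1995), 109--128.

\bibitem{BR} B. Berndtsson and J.-P. Rosay, \emph{Quasi-isometric vector bundles and bounded factorization of holomorphic matrices}, Ann. Inst. Fourier \textbf{53} (2003), 885--901.

\bibitem{B} J. Bourgain, \emph{New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. \textbf{152} (1984), 1--48.

\bibitem{Bu} L. Bungart, \emph{On analytic fiber bundles. I}, Topology \textbf{7} (1968), 55--68.

\bibitem{CG} K. Clancey and I. Gohberg, \emph{Factorization of Matrix Functions and Singular Integral Operators}, Birkh\"auser, Basel, 1981.

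\bibitem{CD} M. J. Cowen and R. G. Douglas, \emph{Complex geometry and operator theory}, Acta Math. \textbf{141} (1978), 187--261.

\bibitem{DKT} R. G. Douglas, H.-K. Kwon, and S. Treil, \emph{Similarity of operators in the Bergman space setting}, arXiv:1203.4983; published as \emph{Similarity of $n$-hypercontractions and backward Bergman shifts}, J. London Math. Soc. \textbf{88} (2013), 637--648.

\bibitem{G} M. F. Gamal', \emph{On power bounded operators with holomorphic eigenvectors, II}, arXiv:1901.03883.

\bibitem{HJK} Y. Hou, K. Ji, and H.-K. Kwon, \emph{The trace of the curvature determines similarity}, Studia Math. \textbf{236} (2017), 193--200.

\bibitem{JKX} K. Ji, H.-K. Kwon, and J. Xu, \emph{$N$-hypercontractivity and similarity of Cowen--Douglas operators}, arXiv:1901.09471.

\bibitem{JS} K. Ji and J. Sarkar, \emph{Similarity of quotient Hilbert modules in the Cowen--Douglas class}, arXiv:1212.2707.

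\bibitem{KT} H.-K. Kwon and S. Treil, \emph{Similarity of operators and geometry of eigenvector bundles}, Publ. Mat. \textbf{53} (2009), 417--438.

\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem{P} G. Pisier, \emph{A polynomially bounded operator on Hilbert space which is not similar to a contraction}, J. Amer. Math. Soc. \textbf{10} (1997), 351--369.

\bibitem{RU} W. Ramey and D. Ullrich, \emph{Bounded mean oscillation of Bloch pull-backs}, Math. Ann. \textbf{291} (1991), 591--606.

\bibitem{R} D. V. Rutsky, \emph{Corona problem with data in ideal spaces of sequences}, Arch. Math. (Basel) \textbf{108} (2017), 609--619; arXiv:1507.03798.

\bibitem{Sk} H. Skoda, \emph{Morphismes surjectifs de fibr\'es vectoriels semi-positifs}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 577--611.

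\bibitem{T1} S. Treil, \emph{Angles between co-invariant subspaces, and the operator corona problem. The Sz\H{o}kefalvi-Nagy problem}, Soviet Math. Dokl. \textbf{38} (1989), 394--399.

\bibitem{T2} S. Treil, \emph{Lower bounds in the matrix corona theorem and the codimension one conjecture}, Geom. Funct. Anal. \textbf{14} (2004), 1118--1133.

\bibitem{TW} S. Treil and B. D. Wick, \emph{Analytic projections, corona problem and geometry of holomorphic vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 55--76.

\bibitem{AU} A. Uchiyama, \emph{Corona theorems for countably many functions and estimates for their solutions}, preprint, UCLA, 1980.

\bibitem{MU} M. Uchiyama, \emph{Curvatures and similarity of operators with holomorphic eigenvectors}, Trans. Amer. Math. Soc. \textbf{319} (1990), 405--415.

\end{thebibliography}
\end{document}
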